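\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{thmtools,thm-restate}

\declaretheorem[numberwithin=section,name=Theorem]{theorem}
\declaretheorem[sibling=theorem,name=Lemma]{lemma}
\declaretheorem[sibling=theorem,name=Proposition]{proposition}
\declaretheorem[sibling=theorem,name=Remark,style=remark]{remark}
\declaretheorem[sibling=theorem,name=Definition,style=definition]{definition}
\declaretheorem[sibling=theorem,name=Example,style=definition]{example}
\declaretheorem[sibling=theorem,name=Question,style=definition]{question}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}

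\title[Big open subsets]{$\A^1$-connectedness of big open subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a smooth $\A^1$-connected variety in characteristic zero stays $\A^1$-connected when a closed subset of codimension at least two is removed, as long as a rational point remains.
This proves a conjecture of Asok and Doran over algebraically closed fields of characteristic zero.
We deduce that $\A^1$-connectedness is invariant under proper birational morphisms of arbitrary smooth varieties.
\end{abstract}

\maketitle

Let $k$ be a field of characteristic zero and $X$ a smooth irreducible variety over $k$.
The homotopy theory of Morel and Voevodsky \cite{MV} attaches to $X$ a sheaf $\pi_0^{\A^1}(X)$ of connected components and, given a base point, homotopy sheaves $\pi_i^{\A^1}(X)$.
The variety is called \emph{$\A^1$-connected} if $\pi_0^{\A^1}(X)$ is a point.
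An open subset $U\subset X$ is called \emph{big} if its complement has codimension at least two.

The homotopy sheaves of $U$ and $X$ are compared by the following excision theorem.
\begin{theorem}[{\cite[Theorem~4.1]{AD}}]\label{thm:AD}
Let $U\subset X$ be an open subset whose complement has codimension $d\ge2$, and let $x\in U(k)$.
Assume that both $X$ and $U$ are $\A^1$-connected and that $\pi_i^{\A^1}(X,x)$ is trivial for $i\le d-3$.
Then $\pi_i^{\A^1}(U,x)\to\pi_i^{\A^1}(X,x)$ is an isomorphism for $i\le d-2$ and an epimorphism for $i=d-1$.
\end{theorem}

Asok and Doran conjectured that a big open subset of a smooth $\A^1$-connected variety is again $\A^1$-connected, see \cite[Section~2]{AD}.
This is easy when lines can be moved, for instance on varieties covered by affine spaces.
For flexible quasi-affine varieties a much stronger statement holds, namely that big open subsets are flexible \cite{FKZ}.
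In general there are two difficulties.
The lines connecting two points may lie inside $X\setminus U$ and have no deformations.
Moreover, if $X$ is not proper, then a homotopy need not be given by lines at all: it can be glued from local pieces with the help of further homotopies \cite{BHS}.

Our main result is the following, see Section~\ref{sec:main} for the proof.
\begin{restatable*}{theorem}{bigopen}\label{thm:main}
Let $X$ be a smooth $\A^1$-connected variety over $k$ and $U\subset X$ a big open subset.
Then every smooth variety that contains $U$ as a dense open subset and has a $k$-point is $\A^1$-connected.
In particular, $U$ is $\A^1$-connected if and only if $U(k)\neq\emptyset$.
\end{restatable*}

Since $X(k)\ne\emptyset$, the condition $U(k)\ne\emptyset$ is automatic if $k$ is algebraically closed, real closed, $p$-adic or, more generally, large.
So the conjecture holds over these fields.
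Over any $k$, the assumption that $U$ is $\A^1$-connected can be dropped from Theorem~\ref{thm:AD}.
We do not treat positive characteristic.

For proper varieties the next statement is due to Asok and Morel \cite[Section~2]{AM}.
\begin{restatable*}{theorem}{birinv}\label{thm:birational}
Let $X'\to X$ be a proper birational morphism of smooth varieties over $k$.
Then $X'$ is $\A^1$-connected if and only if $X$ is.
\end{restatable*}

Section~\ref{sec:criterion} reduces both theorems to a statement about two generic points.
In Section~\ref{sec:enlargements} we add to $X\times\PP^1$ those divisors at infinity across which the projection to $U$ extends locally up to homotopy.
The resulting varieties contain complete rational curves, and the general such curve gives a homotopy in $U$.
Section~\ref{sec:mobile} studies the directions of these curves.
In Section~\ref{sec:patches} we use them to replace a glued homotopy by a single free curve.
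Here we adapt the comb constructions of \cite{Ko,GHS,Ko2}, and the idea of Roth and Starr \cite{RS} that a rational curve over a local field allows one to change the germ of a section.

\section{A criterion for $\A^1$-connectedness}\label{sec:criterion}
All fields are extensions of $k$, and varieties are irreducible.
A point of $V(L)$ is called \emph{generic} if it lies over the generic point of the $k$-variety $V$.
Similarly, a curve in $V$ defined over $L$ is \emph{dominant} if its generic point is generic in $V$.
By a \emph{Laurent extension} of $L$ we mean a subextension of some $L((z_1))\cdots((z_r))$.
For a closed point $d\in\PP^1_L$ we denote by $\kappa_d$ the residue field, by $\hO_d=\kappa_d[[z]]$ the completed local ring, and by $K_d$ its field of fractions.

Let $V$ be smooth and $x,y\in V(L)$.
We write $x\equiv y$ if there are a smooth variety $S$, morphisms $a,b\colon S\to V$ that coincide in the $\A^1$-homotopy category, and $s\in S(L)$ with $a(s)=x$, $b(s)=y$.
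Equivalently, $x$ and $y$ have the same image in $\pi_0^{\A^1}(V)(L_0)$ for some finitely generated subfield $L_0\subset L$.
The following gluing argument is standard, cf.~\cite{Mo,BHS}.

\begin{lemma}\label{lem:gluing}
Let $C\subset\A^1_L$ be a dense open subset and $c\colon C\to V$ a morphism.
Assume that for each $d\in\A^1_L\setminus C$ there is $g_d\in V(\hO_d)$ with $c\equiv g_d$ over $K_d$.
Then the points $c(t)$, $t\in C(L)$, and the points $g_d(d)$, where $\kappa_d=L$, are all equivalent.
\end{lemma}
\begin{proof}
Choose $S,a,b$ and $s\in S(K_d)$ with $a(s)=c$, $b(s)=g_d$.
By \cite{Gr} we can approximate $s$ by a point of the fiber $a^{-1}(c)$ over the fraction field of the henselization $\CO^h_d$.
So, without changing $g_d(d)$, we may assume that $g_d$ and the equivalence are defined on an \'etale neighborhood of $d$ with the same residue field.

Now all data descend to the function field of a smooth variety $P$.
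After shrinking, we get an elementary Nisnevich covering of $P\times\A^1$ by two schemes with morphisms to $V$ that are homotopic on the overlap.
An $\A^1$-fibrant model of $V$ sends this covering to a homotopy cartesian square \cite{MV}.
Hence both morphisms are restrictions of one homotopy class $P\times\A^1\to V$.
This class is pulled back from $P$, so its restrictions to all sections agree.
\end{proof}

\begin{lemma}\label{lem:descent}
If $x,y\in V(L)$ are equivalent over a Laurent extension of $L$, then they are equivalent over $L$.
\end{lemma}
\begin{proof}
It suffices to treat $L((z))$.
Apply Lemma~\ref{lem:gluing} to the constant maps $c=x$ on $\A^1_L\setminus\{0\}$ and $g_0=y$.
\end{proof}

\begin{proposition}\label{pr:criterion}
A smooth variety $V$ with $V(k)\neq\emptyset$ is $\A^1$-connected if and only if the two projections $\Spec k(V\times V)\to V$ are equivalent.
\end{proposition}
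\begin{proof}
The condition is clearly necessary.
For the converse, by \cite[Lemma~6.1.3]{Mo} it is enough to show that any $x,y\in V(L)$ are equivalent.
The completion of $V_L$ at $x$ gives a Laurent extension $F$ of $L$ and a generic point $\xi\in V(F)$.
Put $F'=F(u_1,\dots,u_n)$, where $n=\dim V$.
In local coordinates at $x$, the formula $z\mapsto(zu_1,\dots,zu_n)$ defines $g\in V(F'[[z]])$ with $g(0)=x$.
The pair $(g,\xi)$ is a generic point of $V\times V$, so $g\equiv\xi$ over $F'((z))$.
Lemma~\ref{lem:gluing} gives $x\equiv\xi$ over $F'$.
In the same way $y\equiv\xi$, and we conclude by Lemma~\ref{lem:descent}.
\end{proof}

\section{Enlargements}\label{sec:enlargements}
Until the end of Section~\ref{sec:patches} we fix a smooth, geometrically irreducible, affine variety $X$ and a big open subset $U=X\setminus Z$.
The sign $\equiv$ always refers to $U$.
Let $\pi\colon X\times\PP^1\to X$ be the projection.

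\begin{definition}[admissible germ, admissible line]
A point of $U(\kappa((z)))$ is \emph{admissible} if it is equivalent to a point of $U(\kappa[[z]])$.
An \emph{admissible line} over $L$ is a dominant morphism $c\colon C\to X$, with $C\subset\A^1_L$ dense and open, whose germ $c\in U(K_d)$ is admissible for every $d\in\A^1_L\setminus C$.
\end{definition}
Note that an admissible line is allowed to meet $Z$.

\begin{definition}[enlargement]
An \emph{enlargement} is a smooth quasi-projective variety $Y$ containing $X\times\PP^1$ as the complement of a smooth, possibly empty, divisor $E$, together with
\begin{enumerate}
\item a smooth morphism $\omega\colon W\to Y$ from a quasi-projective $k$-scheme such that $E\subset\omega(W)$, and
\item a morphism $h\colon W\to U$ such that $h\equiv\pi\omega$ at every generic point of $W$.
\end{enumerate}
\end{definition}

Finitely many divisorial valuations of $k(X\times\PP^1)$ without center on $X\times\PP^1$ can be realized as boundary divisors of one smooth projective compactification, by \cite[Lemma~2.45]{KM} and resolution of singularities.
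In particular, any two enlargements have a common \emph{refinement}, that is, an enlargement containing dense open subsets of all their boundary components.
A curve that meets $E$ only over the generic points of $E$ is also a curve in every refinement.

\begin{lemma}\label{lem:germ}
Let $\gamma\in Y(\kappa[[z]])$.
Assume that $\gamma(0)\in E$ lifts to $W(\kappa)$, and that the generic point of $\gamma$ lies in $X\times\PP^1$ over the generic point of $X$.
Then $\pi\gamma$ is admissible.
\end{lemma}
\begin{proof}
Since $\omega$ is smooth, $\gamma$ lifts to $w\in W(\kappa[[z]])$.
We have $h\equiv\pi\omega$ at all points of a dense open subset $W^\circ\subset W$.
The fiber of $\pi\omega$ over $\pi\gamma$ is smooth, and $W^\circ$ is dense in it because $\pi\gamma$ is generic.
By the implicit function theorem this fiber has a point $w'\in W^\circ(\kappa((z)))$ so close to $w$ that $w'\in W(\kappa[[z]])$.
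Then $\pi\gamma\equiv h(w')$.
\end{proof}

\subsection*{Free curves}
A curve $f\colon\PP^1\to Y$ in a smooth quasi-projective variety is \emph{free} if $f^*T_Y$ is globally generated, and \emph{very free} if $f^*T_Y$ is ample.
Constant curves are allowed.
By a \emph{generic free curve} we mean a generic point of the scheme of free curves.
We need the following facts from \cite[II.3 and II.7]{Ko}.
\begin{enumerate}
\item[(F1)] The scheme of free curves is smooth, and evaluation at any point is smooth. A generic free curve misses every closed subset of codimension at least two.
\item[(F2)] A dominant curve is free. If a family of curves through a fixed point dominates $Y$, then its general member is very free.
\item[(F3)] A tree of free curves can be smoothed with one point kept fixed. If one of its components is very free, the smoothing can be taken very free.
\end{enumerate}

\begin{definition}[$M_Y$, linked points]
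For an enlargement $Y$ we let $M_Y$ be the scheme of free curves $f$ with $f(0),f(\infty)\notin E$, endowed with a lift $f^{-1}(E)\to W$ of $f$.
We denote
\[
\Phi\colon M_Y\times\PP^1\to Y,\quad (f,\lambda)\mapsto f(\lambda),\qquad p(f)=\pi f(0),\qquad q(f)=\pi f(\infty).
\]
Points $x,y\in X(L)$ are \emph{linked}, in symbols $x\approx y$, if $x=p(m)$ and $y=q(m)$ for some $Y$ and some $m\in M_Y(L)$.
\end{definition}
The lifts form the Weil restriction of a smooth scheme along a finite flat morphism.
So $M_Y$ is smooth over the scheme of free curves, and $\Phi,p,q$ are smooth.
The relation $\approx$ is reflexive and symmetric.
Reparameterizing, we see that any two values of $\pi f$ are linked.

\begin{lemma}\label{lem:generic}
If $m$ is a generic point of $M_Y$, then $p(m)\equiv q(m)$.
\end{lemma}
\begin{proof}
By (F1) the curve $f$ is dominant and misses $Z\times\PP^1$.
The germs of $\pi f$ at the points of $f^{-1}(E)$ are admissible by Lemma~\ref{lem:germ}.
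Apply Lemma~\ref{lem:gluing} on the affine line $\PP^1\setminus\{1\}$.
\end{proof}

\begin{proposition}\label{pr:enlarge}
Let $c\colon C\to X$ be an admissible line over $L$ and $s$ a variable.
Then there are an enlargement $Y$ and a dominant curve $f\colon\PP^1_{L(s)}\to Y$ such that
\begin{itemize}
\item $f(C)\subset X\times\PP^1$ and $\pi f=c$;
\item $f$ meets $E$ only over the generic points of $E$, and $f^{-1}(E)$ lifts to $W$.
\end{itemize}
In particular, over any extension of $L(s)$ any two values of $c$ are linked.
\end{proposition}
\begin{proof}
We may assume that $c$ does not extend to any point of $D=\A^1_L\setminus C$.
Let $r(t)$ be the reduced equation of $D$.
The function $\varphi=s\,(t+r'/r)$ has simple poles at all points of $D\cup\{\infty\}$, and $f=(c,\varphi)$ is dominant in $X\times\PP^1$.
Put $D^+=D$ if $c$ extends to $\infty$, and $D^+=D\cup\{\infty\}$ otherwise.

As in the proof of Lemma~\ref{lem:gluing}, we descend $f$ to the function field of a smooth variety $P$, in such a way that each divisor $d\subset P\times\A^1$, $d\in D$, has an \'etale neighborhood $W_d$ of its generic point, with the same residue field, carrying a morphism $h\colon W_d\to U$ generically equivalent to $c$.

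For $d\in D^+$ restrict $\ord_d$ from $k(P)(t)$ to $k(X\times\PP^1)$.
The restriction has value group $\ZZ$, because $\ord_d\varphi=-1$.
It is divisorial by Abhyankar's inequality, and it has no center on $X\times\PP^1$.
Let $Y$ be obtained by adding to $X\times\PP^1$ disjoint smooth open subsets of the corresponding divisors.
Then $f$ extends to $\PP^1$, and it meets $E$ exactly at the points of $D^+$, transversally and over generic points.
It is free by (F2).
For $d\in D$ the map $W_d\dashrightarrow Y$ is smooth at the generic point of $d$, since the ramification index is one.
We shrink $W_d$ to make it a smooth morphism and put $W_0=\coprod_{d\in D}W_d$.

Suppose that $\infty\in D^+$.
Let $M$ be the scheme of free curves $\tilde f$ in $Y$ that meet $E$ transversally at $\infty$, endowed with a lift to $W_0$ of the remaining part of $\tilde f^{-1}(E)$.
Our curve $f$ gives a point of $M$.
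By (F1), evaluation at $\infty$ is a smooth morphism $M\to E$.
By transversality, $M\times\PP^1\to Y$ is smooth along $M\times\{\infty\}$.
Choose $t_0\in k$ with $c(t_0)\in U$ and put $h(\tilde f,t)=\pi\tilde f(t_0)$.
Let $W_\infty$ be an affine neighborhood of $(f,\infty)$ in $M\times\PP^1$ that is smooth over $Y$ and on which $h$ is a morphism to $U$.

Up to reparameterization, a generic point $\tilde f$ of $M$ is a generic free curve, so it misses $Z\times\PP^1$.
Lemma~\ref{lem:germ} applies to $W_0$, and shows that the germs of $\pi\tilde f$ at the finite points of $\tilde f^{-1}(E)$ are admissible.
By Lemma~\ref{lem:gluing} we have $\pi\tilde f(t)\equiv\pi\tilde f(t_0)$ at the generic point of $W_\infty$, as required.

Finally, let $W$ be the union of all $W_d$, $d\in D^+$, and shrink $E$ to its intersection with the image of $W$, restricting $W$ accordingly.
This does not affect $f$.
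\end{proof}

\section{Mobile points}\label{sec:mobile}
\begin{definition}
A point $x\in X(L)$ is \emph{mobile} if over some extension of $L$ it is linked to a generic point of $X$.
\end{definition}
Mobility depends only on the underlying point of the scheme $X$.
Generic points are mobile.
Since $p$ is smooth, a generization of a mobile point is mobile.

We first form the quotient of $X$ by free curves, following the usual construction of rational quotients, cf.~\cite[IV.4]{Ko}.

\begin{lemma}\label{lem:quotient}
There is a dominant rational map $\beta\colon X\dashrightarrow B$ with geometrically irreducible generic fiber such that:
\begin{enumerate}
\item if $f\in M_Y(L)$ and $\beta$ is defined at $p(f)$, then $\beta\pi$ is defined and constant along $f$;
\item in some enlargement, some generic free curve is very free in its fiber of $\beta\pi$.
\end{enumerate}
\end{lemma}
Here the fibers are taken inside the domain of definition. Over the generic point of $B$ they are smooth.
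\begin{proof}
Let $y$ be a geometric generic point of $X\times\PP^1$.
Given an enlargement and an irreducible component $H$ of the scheme of free curves with $f(0)=y$, let $\Lambda(H)$ be the closure of the locus swept out by $H$ in $X\times\PP^1$.
Choose $H$ such that $\Lambda_y=\Lambda(H)$ has maximal dimension, and let $f$ be the generic member of $H$.

Let $y'$ be either $y$ or the generic point of $f$.
In any enlargement, take a component $H'$ of the scheme of free curves starting at $y'$, with generic member $f'$.
Both $f$ and $f'$ are generic free curves, so by (F1) they lie in a common refinement.
Join them at $y'$, inserting a constant component to carry the marked point if $y'=y$.
By (F3) this tree has a smoothing through $y$, which is free by (F2).
The component containing the smoothing sweeps out a locus that contains $\Lambda_y$ and $\Lambda(H')$.
Hence $\Lambda(H')\subset\Lambda_y$ by maximality.

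For $y'=y$ this shows that $\Lambda_y$ does not depend on any choice.
For $y'$ generic in $\Lambda_y$ it shows that $\Lambda_{y'}=\Lambda_y$.
So $y\mapsto\Lambda_y$ is a rational map over $k$ to a Chow variety, with generic fiber $\Lambda_y$.
It contracts all generic free curves, among them the fibers of $\pi$, so it has the form $\beta\pi$.
Now (2) follows from (F2).
The rational maps $\beta\pi\Phi$ and $\beta p$ on $M_Y\times\PP^1$ coincide.
Domains of definition commute with smooth pullback, and (1) follows.
\end{proof}

\begin{lemma}\label{lem:directions}
Let $x\in X(\Omega)$ be mobile, with $\Omega$ algebraically closed.
Then $\beta$ is defined and smooth at $x$.
Moreover, there is an enlargement $Y$ such that the vectors $(\pi f)'(0)$, for $f\in M_Y(\Omega)$ with $p(f)=x$, span $\ker d_x\beta$.
\end{lemma}
\begin{proof}
We are free to enlarge $\Omega$.
Let $f_0$ link $x$ to a generic point.
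By Lemma~\ref{lem:quotient}(1), $\beta$ is defined at $x$ and $\beta(x)$ is generic in $B$. So $\beta$ is smooth at $x$.

By Lemma~\ref{lem:germ}, $\pi f_0$ is an admissible line.
Proposition~\ref{pr:enlarge} gives a dominant curve $f_1$ through a point $\tilde x\in\pi^{-1}(x)$ that meets the boundary only over generic points.
Passing to a common refinement $Y$, we attach at a generic point of $f_1$ a curve $f_2$ as in Lemma~\ref{lem:quotient}(2).
Both curves lie in one fiber $\Lambda$ of $\beta\pi$.
The curve $f_1$ is free in $\Lambda$, by (F2) applied to the generic fiber over $k(B)$.
By (F3), $\Lambda$ contains a very free curve $f$ with $f(0)=\tilde x$.
We have $H^1(f^*T_\Lambda(-2))=0$, so the tangent vectors at $\tilde x$ of its deformations span $T_{\tilde x}\Lambda$.
These curves are free in $Y$, as the normal bundle of $\Lambda$ is trivial.
Their boundary points lift to $W$ because $\Omega$ is algebraically closed.
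\end{proof}

\section{From glued homotopies to curves}\label{sec:patches}
For $x,y\in X(L)$ we write $x\sim y$ if $x\approx y$ over a Laurent extension of $L$.

\begin{proposition}\label{pr:patch}
Let $D\subset\A^1_L$ be a finite set containing $0$ and $1$, let $C=\A^1_L\setminus D$, and let $c\colon C\to X$ be a morphism whose generic point is mobile.
Assume that for each $d\in D$ we are given $g_d\in X(\hO_d)$ with $c\approx g_d$ over $K_d$.
Then $g_0(0)$ and $g_1(1)$ are mobile, and $g_0(0)\sim g_1(1)$.
\end{proposition}
\begin{proof}
We construct, over a Laurent extension of $L$, an admissible line $c'$ with $c'(0)=g_0(0)$ and $c'(1)=g_1(1)$.
By Proposition~\ref{pr:enlarge} these two points are then linked to each other and to the generic point of $c'$, which proves the statement.

We may add points to $D$, taking $g_d=c$.
So by Lemma~\ref{lem:directions} we may assume that $\beta$ is defined and smooth along $c$.
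Then
\[
\X=\{(t,x)\in C\times X\mid\beta(x)=\beta(c(t))\}
\]
is smooth over $C$ along the section $c$.
Shrinking $C$ again, we choose relative \'etale coordinates $\xi=(\xi^1,\dots,\xi^\rho)$ on $\X$ near this section that vanish on it.

\emph{Step 1: local data at $D\cup\{\infty\}$.}
For $d\in D$ choose an enlargement $Y_d$ and $m_d\in M_{Y_d}(K_d)$ with $p(m_d)=c$ and $q(m_d)=g_d$.
For $d=\infty$ let $m_d$ be a constant curve with $p(m_d)=c$.
Fix affine coordinates on $M_{Y_d}$ near $m_d$, and use the coordinate $1/\lambda$ near $\infty\in\PP^1$.
The coordinates of $\pi\Phi$ are regular functions near $(m_d,\infty)$.
Hence there is $b>0$ with the following property.
\begin{itemize}
\item[$(*)$] Let $d\in D$ and let $\kappa'$ be any extension of $\kappa_d$. If a $\kappa'((z))$-point of $M_{Y_d}\times\PP^1$ is congruent to $(m_d,\infty)$ modulo $z^b$, then its image under $\pi\Phi$ lies in $X(\kappa'[[z]])$ and has the value $g_d(d)$ at $z=0$.
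\end{itemize}
Since $p$ is smooth, the implicit function theorem over $K_d$ gives a section of $p$ through $m_d$ over a neighborhood of $c$ in $\X_{K_d}$, in the form of convergent power series in $\xi$.
Substitute $\xi=z^au$ with $a$ large.
For all $d\in D\cup\{\infty\}$ we obtain
\[
m_d(u)\in M_{Y_d}\bigl(\kappa_d[[z,u]][1/z]\bigr),
\]
such that $m_d(0)=m_d$, the coordinates of $m_d(u)-m_d$ lie in $z^b\kappa_d[[z,u]]$, and $p(m_d(u))$ is the point of $\X$ with $\xi=z^au$.
For these $d$ we put $a_d=a$ and $b_d=b$.

\emph{Step 2: teeth.}
Let $T$ be an irreducible component of $C\times_XM_Y$ for some enlargement $Y$, the fiber product being taken with respect to $p$.
It dominates $C$.
There are algebraically independent $\varphi_1,\dots,\varphi_N$ with $L(T)=L(\varphi_1,\dots,\varphi_N)(t)$.
Indeed, complete $t$ by $\varphi_1,\dots,\varphi_{N-1}$ to a transcendence basis, choose a primitive element $\theta$, and let $\varphi_N$ be one of $\theta$, $\theta+t$.
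So after the purely transcendental extension $L(\varphi)/L$, the generic point of $T$ becomes a closed point $d\in C$ together with $m_d\in M_Y(\kappa_d)$ such that $p(m_d)=c(d)$.
We call this operation \emph{adding a tooth}, and keep the notation $L$ for the new field.
The point $d$ differs from all points chosen earlier, and the data of Step~1 are preserved.
By smoothness, $m_d$ extends to $m_d(u)\in M_Y(\kappa_d[[z,u]])$ such that $p(m_d(u))$ is the point of $\X$ with $\xi=u$.
Put $a_d=0$ and $b_d=1$.
Let $v_d\in\kappa_d^\rho$ be the tangent vector at $0$ of the curve $\pi\Phi(m_d,\cdot)$, written in the coordinates $\xi$.

First we add a tooth $d_0$ with $q(m_{d_0})$ generic, which is possible since the generic point of $c$ is mobile.
Next we add a finite set $\Theta$ of teeth such that the principal parts $sv_d/z$, where $d\in\Theta$ and $s\in\kappa_d$, span
\[
H=H^1\bigl(\PP^1_L,\CO(-aD-a\infty)\bigr)^\rho.
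\]
To see that this can be done, suppose that the teeth added so far are annihilated by a nonzero functional on $H$.
By Serre duality this functional is a tuple $\sigma$ of differentials regular on $C$.
By Lemma~\ref{lem:directions} there is a component $T$ on which the pairing of $\sigma$ with the tangent vector does not vanish identically.
The corresponding tooth enlarges the span, and we finish by induction.

\emph{Step 3: formal gluing.}
Let $S=D\cup\{\infty,d_0\}\cup\Theta$ and $C'=\PP^1_L\setminus S$.
For $d\in S$ put $x_d(u,\lambda)=\pi\Phi(m_d(u),\lambda)$.
By Lemma~\ref{lem:quotient}(1) this is a point of $\X$ over $K_d[[u,\lambda]]$, and its coordinates satisfy
\[
\xi(x_d(u,\lambda))\in z^{a_d}u+\lambda\,K_d[[u,\lambda]]^\rho.
\]
We look for
\[
\zeta\in\eps\,\CO(C')[[\eps]]^\rho,\qquad u_d\in\eps\,\hO_d[[\eps]]^\rho,\qquad s_d\in\eps\,\kappa_d[[\eps]],
\]
with $s_d=\eps$ for $d\notin\Theta$, such that for all $d\in S$
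\begin{equation}\label{eq:glue}
\zeta=\xi\bigl(x_d(u_d,\,s_d/z^{b_d})\bigr)\quad\text{in }K_d[[\eps]]^\rho.
\end{equation}
The coefficients of $\eps^n$ have to satisfy
\[
\zeta_n-z^{a_d}u_{d,n}=r_{d,n}\quad(d\notin\Theta),\qquad
\zeta_n-u_{d,n}-s_{d,n}\tilde v_d/z=r_{d,n}\quad(d\in\Theta).
\]
Here $\tilde v_d\in\hO_d^\rho$ reduces to $v_d$, and $r_{d,n}\in K_d^\rho$ is determined by the coefficients of lower order.
Without the unknowns $s_{d,n}$ this linear system has cokernel $H$.
By Step~2 the full system is solvable.
So \eqref{eq:glue} can be solved order by order.

\emph{Step 4: the resulting line.}
The series $\zeta$ defines a point $c'\in X(\CO(C')[[\eps]])$.
For each $d\in S$, by \eqref{eq:glue} it coincides over $K_d((\eps))$ with the point
\begin{equation}\label{eq:local}
\pi\Phi\bigl(m_d(u_d),\,s_d/z^{b_d}\bigr)\in X\bigl(\Frac\kappa_d[[z,\eps]]\bigr).
\end{equation}
An element of $\Frac\CO(C')[[\eps]]$ whose image in $K_d((\eps))$ lies in $\Frac\kappa_d[[z,\eps]]$ for all $d\in S$ belongs to $L((\eps))(t)$, see \cite[Proposition~6.3]{HH}.
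Hence $c'$ is a rational map from $\A^1_{L((\eps))}$ to $X$.

This map is dominant.
Indeed, at the generic point of the exceptional curve of the blowup of $\Spec\kappa_{d_0}[[z,\eps]]$, the point \eqref{eq:local} specializes to the generic point of the curve $\pi\Phi(m_{d_0},\cdot)$, which passes through a generic point of $X$.

Let $e$ be a closed point of $\A^1_{L((\eps))}$, and consider its specialization at $\eps=0$.
If this lies in $C'$, then $c'$ is regular at $e$.
Otherwise it is some $d\in S$, and $\hO_e$ is the completion of $\kappa_d[[z,\eps]]$ at a prime of height one.
If $d\in D$ and this prime is $(z)$, then $(*)$ with $\kappa'=\kappa_d((\eps))$ shows that $c'$ is regular at $e$, with value $g_d(d)$.
In all remaining cases $m_d(u_d)$ is defined over $\hO_e$, and $s_d/z^{b_d}\in\PP^1(\hO_e)$.
So by \eqref{eq:local} the germ of $c'$ is $\pi\gamma$ for an $\hO_e$-point $\gamma$ of an enlargement.
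If $\gamma(e)\notin E$, then $c'$ is regular at $e$.
If $\gamma(e)\in E$, then $\gamma(e)$ lifts to $W$ by the definition of $M_Y$, and the germ is admissible by Lemma~\ref{lem:germ}.
Thus $c'$ is the required admissible line.
\end{proof}

\begin{lemma}\label{lem:transitive}
If $x$ is mobile and $x\sim x'\sim y$, then $y$ is mobile and $x\sim y$.
\end{lemma}
\begin{proof}
Passing to a Laurent extension, we may assume that $x\approx x'$ by means of a curve $f$, and $x'\approx y$ by means of $m\in M_Y(L)$.
Parameterize $f$ so that $c=\pi f$ has $c(0)=x$ and $c(1)=x'$.
The generic point of $c$ is mobile, being a generization of $x$.
Let $D$ consist of $0$, $1$ and the finite boundary points of $f$.
For $d\ne1$ let $g_d$ be the constant $x$. It is linked to $c$ over $K_d$ by $f$ itself.
Since $p$ is smooth, $m$ extends to $\tilde m\in M_Y(\hO_1)$ with $p(\tilde m)=c$.
Put $g_1=q(\tilde m)$, so that $g_1(1)=y$, and apply Proposition~\ref{pr:patch}.
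\end{proof}

\section{Big open subsets and birational invariance}\label{sec:main}
We recall a construction from \cite{BHS}.
For a Nisnevich sheaf of sets $\mathcal F$, let $\CS(\mathcal F)$ be the sheafified quotient of $\mathcal F$ by the equivalence relation generated by $\phi(0)=\phi(1)$ for $\phi\in\mathcal F(-\times\A^1)$.
By \cite[Theorem~1]{BHS} the sheaf $\varinjlim_n\CS^n(X)$ is $\A^1$-invariant.
So the map from $X$ to this sheaf factors through $\pi_0^{\A^1}(X)$.
As usual, sheaves are evaluated on fields and on schemes over them by passing to the limit.

\begin{lemma}\label{lem:induction}
Let $X$ and $U$ be as in Section~\ref{sec:enlargements}, and let $x,y\in X(L)$ have the same image in $\CS^n(X)(L)$.
If $x$ is mobile, then $y$ is mobile and $x\sim y$.
\end{lemma}
\begin{proof}
We use induction on $n$, for all fields at once. The case $n=0$ is trivial.
Fields are points of the Nisnevich topology.
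So, by Lemma~\ref{lem:transitive}, in passing from $n$ to $n+1$ we may assume that the images of $x$ and $y$ in $\CS^n(X)(L)$ are $\phi(0)$ and $\phi(1)$ for some $\phi\in\CS^n(X)(\A^1_L)$.

The map $X\to\CS^n(X)$ is an epimorphism.
Hence $\phi$ lifts to a morphism $c\colon\A^1_L\setminus D\to X$ for some finite set $D\ni0,1$, and to germs $g_d\in X(\hO_d)$ for $d\in D$.
The pairs $(x,g_0(0))$ and $(g_1(1),y)$ over $L$, and the pairs $(c,g_d)$ over $K_d$, have equal images in $\CS^n(X)$.

By induction $g_0(0)$ is mobile and $x\sim g_0(0)$.
So the generic point of $g_0$ is mobile, and by induction so is that of $c$.
Again by induction, $c\sim g_d$ over $K_d$ for each $d\in D$.
A field of Laurent series is large, so any variety over it that has a point in a Laurent extension has a rational point \cite[Proposition~1.1]{Pop}.
Applied to the fibers of $(p,q)$, this gives $c\approx g_d$ over $K_d$.
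By Proposition~\ref{pr:patch}, $g_1(1)$ is mobile and $g_0(0)\sim g_1(1)$.
Finally $g_1(1)\sim y$ by induction, and we apply Lemma~\ref{lem:transitive}.
\end{proof}

\bigopen
\begin{proof}
The variety $X$ has a $k$-point, so it is geometrically irreducible.
Let $K=k(X\times X)$ and let $x,y\in U(K)$ be the two projections.
By Proposition~\ref{pr:criterion} it suffices to show that $x\equiv y$ in $U$.
There is a torsor $\widetilde X\to X$ under a vector bundle with $\widetilde X$ affine \cite[Proposition~4.4]{We}.
It is an $\A^1$-weak equivalence, the preimage of $U$ is big, and our claim for this preimage implies the claim for $U$.
So we may assume that $X$ is affine.

As $X$ is $\A^1$-connected, $x$ and $y$ have the same image in $\CS^n(X)(K)$ for some $n$.
The point $x$ is generic, hence mobile.
By Lemma~\ref{lem:induction} there are a Laurent extension $K'$ of $K$ and $m\in M_Y(K')$ with $p(m)=x$ and $q(m)=y$.
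The closure of $m$ in $M_Y$ dominates $X\times X$.
By generic smoothness the differential of $(p,q)\colon M_Y\to X\times X$ is surjective at $m$.
So the fiber of $(p,q)$ over $(x,y)$ is smooth at its rational point $m$.
The function field $K''$ of the component through $m$ is therefore a Laurent extension of $K'$.
The generic point of this component is generic in $M_Y$.
Thus $x\equiv y$ over $K''$ by Lemma~\ref{lem:generic}, and over $K$ by Lemma~\ref{lem:descent}.
\end{proof}

\birinv
\begin{proof}
By the Lang--Nishimura lemma, $X'$ has a $k$-point if and only if $X$ has one.
If $X'$ is $\A^1$-connected, then so is $X$ by Proposition~\ref{pr:criterion}.
Conversely, the morphism is an isomorphism over a big open subset of $X$, so Theorem~\ref{thm:main} applies.
\end{proof}

The following examples show the role of the assumptions in Theorem~\ref{thm:main}.

\begin{example}[Cones]
The affine cone over a smooth plane cubic is $\A^1$-contractible.
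The complement of the vertex is big, but it maps onto a curve of genus one and so is not $\A^1$-connected.
Thus smoothness cannot be weakened to normality.
\end{example}

\begin{example}[Blowup of an abelian surface]
Let $X$ be the blowup of an abelian surface at the origin, and let $Z$ consist of two rational points of the exceptional curve.
All rational points of that curve are equivalent in $X$.
On the other hand, every morphism $\A^1_L\to X\setminus Z$ is constant, so distinct points of $X\setminus Z$ are never equivalent.
Hence the theorem has no analogue for a single $\A^1$-connected component.
\end{example}

The homotopies that we obtain in $U$ are glued from local pieces, even when $X$ is proper.
This leaves the following open.

\begin{question}
Let $U$ be a big open subset of a smooth projective rational variety.
Can any two points of $U(L)$ be joined by a chain of morphisms $\A^1_L\to U$, for every field $L$?
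\end{question}

Finally, the assumption on rational points in Theorem~\ref{thm:main} would be superfluous if the next question had a positive answer.

\begin{question}
Are the $k$-points of a smooth $\A^1$-connected variety Zariski dense?
\end{question}

\end{document}
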